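\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Birationally Rigid Fano Threefolds\\ without Third Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
\noindent
The largest number of nodes on a factorial quartic threefold, double quadric
and sextic double solid is shown to be $30$, $30$ and $52$, respectively. In
each case the maximum is attained by a birationally rigid variety whose
resolution has zero third integral cohomology.
\end{abstract}

\section{Introduction}

Let $Y$ be a smooth projective rationally connected threefold over $\C$. Two of
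the three classical ways to prove that $Y$ is irrational use the group
$H^3(Y,\Z)$: one looks either at its torsion \cite{AM} or at the intermediate
Jacobian \cite{CG}. The third is to show that $Y$ is birational to a
\textit{birationally rigid} Fano threefold, that is, to one which is the only
Mori fibre space in its birational class. By \cite{Me}, \cite{Sh} and
\cite{CP}, respectively, a factorial threefold whose singular points are nodes
is birationally rigid if it belongs to one of the following families:
\begin{enumerate}
\item[(a)] quartics in $\PP^4$;
\item[(b)] double quadrics, i.e., double covers of a smooth quadric
$Q\subset\PP^4$ branched along a quartic section;
\item[(c)] sextic double solids, i.e., double covers of $\PP^3$ branched along
a sextic.
\end{enumerate}
In case (c) it is even \textit{superrigid}: in addition, all its birational
automorphisms are regular.

Let $h$ be the dimension of the intermediate Jacobian of a smooth member of the
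family, so that $h=30$, $30$, $52$ in cases (a), (b), (c), cf. \cite{IP}. For a
nodal member $X$ let $\widetilde X$ be the blowup of the nodes. As long as $X$
is factorial, each node lowers the dimension of the intermediate Jacobian of
$\widetilde X$ by one. Hence there are at most $h$ nodes.

\bigskip
\noindent
\textbf{Question.} Is this bound attained? If so, can the torsion vanish as
well, so that a birationally rigid Fano threefold has
$H^3(\widetilde X,\Z)=0$?

\bigskip
\noindent
We answer both parts affirmatively.

\begin{theorem}\label{main}
Each of the families (a), (b), (c) contains a factorial nodal threefold $X$
with exactly $h$ nodes such that $H^3(\widetilde X,\Z)=0$. No factorial nodal
member of the family has more than $h$ nodes.
\end{theorem}

Irrational rationally connected threefolds with $H^3=0$ are already known among
conic bundles. Ottem \cite{Ot} constructs quartic double solids with ten nodes
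and $H^3(\widetilde X,\Z)=0$. These are irrational by a theorem of Cavenaghi,
Katzarkov, Pomerleano and Zhang \cite{CKPZ}, which confirms a conjecture of
\cite{CPS}. The closest result on the number of nodes is due to Prokhorov
\cite{Pr}, who shows that the maximum for a factorial double Veronese cone is
$21$. Both of these families have index two, and their members are birational
to del Pezzo fibrations. The threefolds of Theorem \ref{main} are not
birational to any conic bundle or del Pezzo fibration.

In Section 2 we start with a threefold that is \textit{not} factorial but has a
small resolution with $H^3=0$, and we smooth some of its nodes. The topology of
this operation is known from the work of Clemens \cite{Cl} and Friedman
\cite{Fr}. What we need is a set of nodes whose exceptional curves form an
\textit{integral} basis of the lattice orthogonal to the canonical class.
Smoothing them makes the threefold factorial and creates neither odd cohomology
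nor torsion.

In Section 3 we find such a basis on the blowup of $\PP^3$ along six lines. The
quartics through six lines were studied by Todd \cite{To}, see also
\cite{DHRST}. We take the lines in a linear complex, which leads to a double
quadric, and we prove all the facts about them that we use. In Section 4 we
obtain the quartic by deformation, and the sextic double solid by projecting
from a node and smoothing once more. Section 5 shows that the double quadric is
unirational. Section 6 lists some open problems.

\bigskip
\noindent
\textbf{Remark.} The rigidity theorems are quoted, and the new part is the
construction of the varieties. We do not decide whether these varieties are
stably rational.

\section{Smoothing of nodes}

A member $X$ of one of the three families is given by a section
$F\in H^0(M,L)$, where
$$
(M,L)=(\PP^4,\cO(4)),\qquad (Q,\cO(4)),\qquad (\PP^3,\cO(6)).
$$
Its equation is $F=0$ in the first case and $w^2=F$ in the other two. We always
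assume that the singularities of $X$ are isolated.

A \textit{small resolution} of $X$ is a holomorphic map $Z\to X$ from a compact
complex manifold which is an isomorphism over the smooth locus and has fibres
of dimension at most one. We do not require $Z$ to be projective, so every
nodal $X$ has a small resolution. If $Z$ exists, then $X$ is a Fano threefold
with terminal Gorenstein singularities and $K_Z$ is the pullback of $K_X$. The
irreducible curves $C\subset Z$ with $K_Z\cdot C=0$ are exactly the contracted
ones. They are smooth, rational and finite in number.

We use two results from deformation theory.
\begin{enumerate}
\item[(N)] (Namikawa \cite{Na}.) If $X$ is a Fano threefold with terminal
Gorenstein singularities, then $H^2(X,T_X)=0$. Consequently the map
$\mathrm{Ext}^1(\Omega_X,\cO_X)\to\bigoplus_p T^1_{X,p}$ to the first order
deformations of the singular points is surjective.
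\item[(F)] (Friedman \cite[\S 4]{Fr}.) Let $U'\to U$ be a small resolution of
the germ of an isolated Gorenstein threefold singularity. Then it has a
deformation $U'_t\to U_t$ over a disc such that, for small $t\neq0$, the fibre
$U_t$ has only nodes and $U'_t$ is a small resolution of $U_t$.
\end{enumerate}

\begin{lemma}\label{versal}
If $X$ has a small resolution, then $H^0(M,L)\to\bigoplus_p T^1_{X,p}$ is
surjective. Hence any deformations of the singular points of $X$ over a small
disc are induced, simultaneously, by a holomorphic arc $F_t$ in $H^0(M,L)$.
\end{lemma}
\textit{Proof.} If $X$ is a hypersurface in a smooth variety $P$, there is an
exact sequence
$$
H^0(X,N_{X/P})\to \mathrm{Ext}^1(\Omega_X,\cO_X)\to H^1(X,T_P|_X).
$$
In case (a) take $P=\PP^4$. The last group vanishes by the Euler sequence, and
we apply (N).

In the other cases let $f:X\to M$ be the double cover and let $P$ be the total
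space of the line bundle $A$ with $A^2=L$. The involution $w\mapsto -w$ acts on
the sequence, and the invariant part of the first group is $H^0(M,L)$. The
bundle $T_P|_X$ is an extension of $f^*T_M$ by $f^*A$, and $H^1(X,f^*A)=0$. So
the invariant part of the last group injects into $H^1(M,T_M)=0$. The
involution acts trivially on $T^1_{X,p}=\cO_{M,f(p)}/(F,\partial F)$.
Surjectivity now follows from (N) by taking invariants.

A deformation of isolated hypersurface singularities with surjective
Kodaira--Spencer map is versal, which gives the second assertion. $\square$

\begin{lemma}\label{betti}
Let $X$ be nodal with $k$ nodes and let $Z$ be a small resolution. Then
$H^3(\widetilde X,\Z)\simeq H^3(Z,\Z)$. The threefold $X$ is factorial if and
only if $b_2(Z)=1$, and in this case $b_3(Z)=2(h-k)$.
\end{lemma}
\textit{Proof.} The variety $\widetilde X$ is the blowup of $Z$ along $k$
disjoint smooth rational curves. This gives the first assertion and the
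equality $b_2(\widetilde X)=b_2(Z)+k$. Since $H^1(\cO)=H^2(\cO)=0$ on
$\widetilde X$, we have $b_1(Z)=0$, and the class group of $X$ has rank
$b_2(Z)$. By the Lefschetz theorem $\mathrm{Pic}(X)\simeq\Z$, and the local
class group of a node is torsion free. So $X$ is factorial exactly when
$b_2(Z)=1$.

Topologically, $Z$ is obtained from a smooth member of the family by replacing
$k$ three-spheres with two-spheres. Therefore $\chi(Z)=4-2h+2k$, which gives
$b_3(Z)$. $\square$

\begin{theorem}\label{smoothing}
Let $X_0$ be a member of one of the three families, with a small resolution $Z$
which is simply connected and has $H^3(Z,\Z)=0$. Suppose that there are
contracted irreducible curves $C_1,\ldots,C_r\subset Z$ whose classes form a
basis of
$$
K_Z^\perp=\{\gamma\in H_2(Z,\Z)\;|\;K_Z\cdot\gamma=0\}.
$$
Then the same family contains a factorial nodal threefold $X$ with $h$ nodes,
having a simply connected small resolution $Z'$ with $H_2(Z',\Z)\simeq\Z$ and
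$H^3(Z',\Z)=0$.
\end{theorem}
\textit{Proof.} We first reduce to the case when $X_0$ is nodal. Apply (F) at
every singular point, and use Lemma \ref{versal} to induce these local
deformations by an arc $X_t$ in the family. The local resolutions glue to a
smooth proper family $Z_t$ over a disc, with $Z_0=Z$. For $t\ne0$ the manifold
$Z_t$ is a small resolution of the nodal threefold $X_t$, and it is
diffeomorphic to $Z$.

The normal bundle of $C_i$ in the total space of this family has rank $3$ and
degree $-2$, so its Euler characteristic is $1$. Thus $C_i$ moves in a family
of positive dimension. It cannot move inside $Z_0$, which contains only
finitely many irreducible curves of canonical degree zero. Hence it deforms to
a curve in every nearby $Z_t$. This curve has the same homology class and is
therefore contracted. So we may replace $X_0$ by $X_t$.

Now the $C_i$ lie over distinct nodes $p_1,\ldots,p_r$. By Lemma \ref{versal}
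there is a deformation $X$ of $X_0$ in the family which smooths these nodes and
is trivial near the others. Resolve the remaining nodes in the same way as in
$Z$, and call the result $Z'$. As a differentiable manifold, $Z'$ is obtained
from $Z$ by removing a tubular neighbourhood $S^2\times D^4$ of each $C_i$ and
gluing in $D^3\times S^3$, cf. \cite{Cl}.

The removal changes neither $\pi_1$ nor $H_2$, because $C_i$ has real
codimension four. The gluing attaches a $3$-cell along a sphere homologous to
$C_i$, and then a $6$-cell. Hence $Z'$ is simply connected and
$$
H_2(Z',\Z)=H_2(Z,\Z)/K_Z^\perp\simeq\Z .
$$
By the universal coefficient theorem $H^3(Z',\Z)$ is torsion free. Moreover,
$b_2(Z)=r+1$ and $b_3(Z)=0$, so $\chi(Z')=\chi(Z)-2r=4$. It follows that
$b_3(Z')=0$, and thus $H^3(Z',\Z)=0$. By Lemma \ref{betti}, $X$ is factorial
and has $h$ nodes. $\square$

\section{Six lines in a linear complex}

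Let $V$ be a four-dimensional vector space with a symplectic form
$\langle\ ,\ \rangle$. We use the same letter for a line in $\PP^3=\PP(V)$ and
for the corresponding plane in $V$. Let $\ell_1,\ldots,\ell_6$ be general
\textit{isotropic} lines, and let $Z$ be the blowup of $\PP^3$ along them.
Denote by $H$ the class of a plane and by $E_i$ the exceptional divisors. Then
$H^2E_i=0$, $HE_i^2=-1$, $E_i^3=-2$, and
$$
-K_Z=4H-\sum E_i,\qquad K_Z^2H=10,\qquad K_Z^2E_i=6,\qquad (-K_Z)^3=4 .
$$
For a triple $I\subset\{1,\ldots,6\}$ let $I'$ be the complementary triple. Let
$Q_I\subset\PP^3$ be the smooth quadric containing the lines $\ell_i$,
$i\in I$, and let $S_I\subset Z$ be its strict transform. Then
\begin{equation}\label{split}
S_I\sim 2H-\sum_{i\in I}E_i,\qquad S_I+S_{I'}\sim -K_Z .
\end{equation}

On $Q_{123}$ let $a$ be the class of $\ell_1$. Let $b$ be the class of the
other ruling, which consists of the common transversals of $\ell_1$, $\ell_2$,
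$\ell_3$. We will use the following conditions, together with their images
under permutations of the six lines:
\begin{enumerate}
\item[(i)] the lines $\ell_4,\ell_5,\ell_6$ meet $Q_{123}$ transversally, in
six points which lie on six different lines of class $b$;
\item[(ii)] the four points of $(\ell_5\cup\ell_6)\cap Q_{123}$ lie on an
irreducible curve of class $a+2b$.
\end{enumerate}
Let us check that they hold for a general sextuple. A line $m$ meets an
isotropic line if and only if $m^\perp$ does, so $m\mapsto m^\perp$ preserves
the ruling $b$. The ruling $a$ is a conic in the Grassmannian with three
isotropic members, so all its members are isotropic. The two rulings span
$\Lambda^2V$, hence a general $m$ of class $b$ is not isotropic.

Every line joining a point of $m$ to a point of $m^\perp$ is isotropic, and a
general isotropic line arises in this way. We may thus choose
$\ell_4,\ell_5,\ell_6$ by taking three general pairs $m,m^\perp$ and a general
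point on each of these six lines. This gives (i). It also gives (ii), because a
degree two map $\PP^1\to\PP^1$ can take general values at four given points.
Note that by (i) the six lines have no common transversal.

\begin{lemma}\label{ten}
The ten divisors $S_I+S_{I'}$ have no common point, and their equations span a
subspace of $H^0(Z,-K_Z)$ of dimension at least five.
\end{lemma}
\textit{Proof.} The surface $S=S_{123}$ is the blowup of $Q_{123}$ at the six
points in (i). For $j=4,5,6$ let $e_j,e_j'$ be the exceptional curves over
$\ell_j\cap Q_{123}$, and let $B_j$ be the union of the two curves of classes
$b-e_j$ and $b-e_j'$. Put
$$
T_4=a+2b-e_5-e_5'-e_6-e_6',
$$
and define $T_5$ by exchanging $4$ and $5$. Both $S_{124}$ and $S_{134}$ cut
out $B_4$ on $S$, while $S_{356}$ and $S_{256}$ cut out members of $|T_4|$.

These two members are distinct. Indeed, $Q_{356}\cap Q_{256}$ consists of
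$\ell_5$, $\ell_6$ and of lines meeting both $\ell_2$ and $\ell_3$. Those of
its components which lie on $Q_{123}$ have class $b$, so they do not support a
divisor of class $a+2b$. Since $T_4^2=0$, condition (ii) shows that $|T_4|$ is
a pencil without base points, spanned by these two members.

The restrictions of our divisors to $S$ therefore span a linear system
containing the pencils $B_4+|T_4|$ and $B_5+|T_5|$. It has no base points,
since $B_4\cap B_5=\varnothing$. The same holds on $S_{456}$, which proves the
first assertion. A common member of the two pencils would make $a-e_6-e_6'$
effective, and this is impossible because $\ell_6\not\subset Q_{123}$. So the
restricted equations span a space of dimension at least four. The equation of
$S_{123}+S_{456}$ restricts to zero and gives one more dimension. $\square$

\begin{lemma}\label{quadric}
The divisors $S_I+S_{I'}$ define a morphism $\varphi:Z\to Q$ of degree two onto
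a smooth quadric $Q\subset\PP^4$.
\end{lemma}
\textit{Proof.} We construct the quadric by symplectic reduction. Isotropic
bivectors lie in a hyperplane of $\Lambda^2V$. Since the lines are general, we
can choose nonzero $\omega_i=v_i\wedge v_i'\in\Lambda^2\ell_i$ with
$\sum\omega_i=0$. Give $U=\bigoplus\ell_i$ the symplectic form $\Omega$ for
which the summands are orthogonal and $\Omega(v_i,v_i')=1$. Let $\sigma:U\to V$
be the sum. Its adjoint $\tau:V\to U$ has components
$$
u_i(x)=\langle x,v_i'\rangle v_i-\langle x,v_i\rangle v_i' .
$$
The vector $u_i(x)$ vanishes exactly when $x\in\ell_i$, and otherwise it spans
$\ell_i\cap x^\perp$. The relation $\sum\omega_i=0$ says that $\sigma\tau=0$.
Hence $V'=\ker\sigma/\mathrm{im}\,\tau$ is a four-dimensional symplectic space.
Its Lagrangian Grassmannian is a smooth quadric $Q\subset\PP^4$.

For $x$ outside the six lines, $L_x=\bigoplus\C u_i(x)$ is a Lagrangian
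subspace of $U$. We record two observations.
\begin{enumerate}
\item[(A)] If $y\notin\C x$ and $u_j(y)\in\C u_j(x)$, then the line through $x$
and $y$ meets $\ell_j$.
\item[(B)] The vectors $u_i(x)$, $i\in I$, are linearly dependent if and only
if $x\in Q_I$. Indeed, dependence means that $x^\perp$ contains a common
transversal $m$ of these three lines, that is, $x\in m^\perp$.
\end{enumerate}
As the six lines have no common transversal, we have $\sigma(L_x)=x^\perp$ and,
by (A), $L_x\cap\mathrm{im}\,\tau=\C\tau(x)$. Therefore
$$
\psi(x)=(L_x\cap\ker\sigma)/\C\tau(x)\subset V'
$$
defines a morphism $\psi:\PP^3\setminus\bigcup\ell_i\to Q$. The pullback of the
tautological subbundle is the middle cohomology of the complex
$$
\cO(-1)\hookrightarrow\cO(-1)^{\oplus6}\twoheadrightarrow
\ker\big(V\otimes\cO\to\cO(1)\big).
$$
Its determinant is $\cO(-4)$, so $\psi$ is given by five quartics.

Let $\Lambda_I$ be the kernel of $\sigma$ on $\bigoplus_{i\in I}\ell_i$. It is
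two-dimensional and embeds in $V'$, where its orthogonal complement is
$\Lambda_{I'}$. The Lagrangian planes meeting $\Lambda_I$ form a hyperplane
section $H_I$ of $Q$, and $H_I=H_{I'}$. By (B), $\psi$ maps both $Q_I$ and
$Q_{I'}$ into $H_I$.

Conversely, let $\psi(x)\in H_I$. Then $\lambda+\tau(y)\in L_x$ for some
$y\in V$ and some nonzero $\lambda\in\Lambda_I$. If $y\notin\C x$, then (A),
applied to all $j\in I'$, gives $x\in Q_{I'}$. If $y\in\C x$, then
$\lambda\in L_x$ and (B) gives $x\in Q_I$. We conclude that
$\psi^*H_I=Q_I+Q_{I'}$.

By Lemma \ref{ten}, these ten quartics span the whole linear system of $\psi$,
and $\psi$ extends to a morphism $\varphi:Z\to Q$ with
$\varphi^*\cO(1)=-K_Z$. It has degree two because $(-K_Z)^3=4$. $\square$

\begin{theorem}\label{six}
The threefold $Z$ is a small resolution of a double quadric, and it satisfies
the assumptions of Theorem \ref{smoothing}.
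\end{theorem}
\textit{Proof.} Let $Z\to X_0\to Q$ be the Stein factorization of $\varphi$.
Since $\varphi^*\cO(1)=-K_Z$, the double cover $X_0\to Q$ is branched along a
quartic section. We must show that $\varphi$ contracts no divisor.

Suppose that a prime divisor $D\sim dH-\sum m_iE_i$ is contracted. Then
$K_Z^2D=0$, that is, $10d=6\sum m_i$. As $K_Z^2E_i=6$ and $K_Z^2S_I=2$, the
divisor $D$ is none of the $E_i$ or $S_I$. In particular $d>0$. Since
$$
-K_Z\cdot H\cdot D=4d-\sum m_i=7d/3>0,
$$
the image $\varphi(D)$ is a curve.

Let $C$ be any component of a general fibre of $D\to\varphi(D)$. It lies on no
$S_I$, so \eqref{split} forces $S_I\cdot C=0$ for all $I$. Hence
$$
H\cdot C=3k,\qquad E_i\cdot C=2k\quad (i=1,\ldots,6)
$$
for an integer $k>0$. It also follows that a general fibre misses $S_I$, so
$\varphi$ contracts the curve $D\cap S_I$. This gives
$$
0=-K_Z\cdot S_I\cdot D=5d-4\sum_{i\in I}m_i-2\sum_{i\in I'}m_i
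$$
for every $I$. Therefore all the $m_i$ are equal to the same integer $m$, and
$5d=18m$. We get $d\geq18$ and
$$
D\cdot C=k(3d-12m)=-kd/3\leq-6 .
$$
On the other hand, the preimage of a general hyperplane section of $Q$ is a
smooth surface $T$ with trivial canonical class. The divisor $D|_T$ is reduced
and is a union of general fibres. Taking for $C$ one of its components, we find
$D\cdot C\geq (C^2)_T\geq-2$. This is a contradiction, so $Z\to X_0$ is small.

Clearly $Z$ is simply connected and $H^3(Z,\Z)=0$. Intersection with the $E_i$
identifies $K_Z^\perp$ with the lattice of vectors in $\Z^6$ whose coordinate
sum is divisible by $4$. By (i), any four of the lines have a common
transversal which misses the other two. Its strict transform is contracted, and
its class is the indicator vector of the corresponding set of four indices.
Take the six sets
$$
1234,\quad 1235,\quad 1236,\quad 1245,\quad 1345,\quad 2345 .
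$$
Their indicator vectors have coordinate sum $4$. In terms of the standard basis
$\varepsilon_i$, their differences include
$$
\varepsilon_5-\varepsilon_4,\quad \varepsilon_6-\varepsilon_4,\quad
\varepsilon_4-\varepsilon_3,\quad \varepsilon_3-\varepsilon_2,\quad
\varepsilon_2-\varepsilon_1,
$$
which generate all vectors with coordinate sum zero. So the six transversals
form a basis of $K_Z^\perp$. $\square$

\section{Quartics and sextic double solids}

Call a nodal member of one of the three families \textit{extremal} if it has a
simply connected small resolution with $H_2\simeq\Z$ and $H^3=0$, both with
integer coefficients. By Lemma \ref{betti} such a threefold is factorial, has
$h$ nodes, and satisfies $H^3(\widetilde X,\Z)=0$. A deformation which
preserves all the nodes lifts to the small resolution, so it preserves
extremality. Theorems \ref{smoothing} and \ref{six} give an extremal double
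quadric.

If $p=(1:0:0:0:0)$ is a node of a quartic, its equation has the form
\begin{equation}\label{node}
x_0^2\,q+2x_0\,c+g=0,
\end{equation}
where $q$, $c$, $g$ are forms of degrees $2$, $3$, $4$ in $x_1,\ldots,x_4$ and
$q$ is nondegenerate.

\begin{lemma}\label{quartic}
There is an extremal quartic of the form \eqref{node} such that $q$ does not
divide $c$.
\end{lemma}
\textit{Proof.} Write an extremal double quadric as $\{G=0,\ w^2=F_0\}$ in
$\PP(1^5,2)$, and include it in the family
$$
G=\epsilon w,\qquad w^2=F
$$
with parameters $\epsilon\in\C$ and $F\in H^0(\PP^4,\cO(4))$. The induced
deformation of the $30$ nodes gives a holomorphic map from a neighbourhood of
$(0,F_0)$ to $\C^{30}$. By Lemma \ref{versal} its restriction to
$\{\epsilon=0\}$ is already a submersion. So its zero fibre is smooth and
contains points with $\epsilon\neq0$. These give extremal quartics
$G^2=\epsilon^2F$.

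Write one of them in the form \eqref{node}, and suppose that $q$ divides $c$.
After translating $x_0$ we have $c=0$, so the quartic is invariant under
$x_0\mapsto-x_0$. The nodes other than $p$ with $x_0\neq0$ then form at most
$14$ pairs, and each pair projects from $p$ to a single point of $\PP^3$.

The cubic forms vanishing at these points form a space of dimension at least
$20-14=6$, whereas the multiples of $q$ form a space of dimension $4$. Choose
such a cubic $c'$ not divisible by $q$. The form $x_0c'$ vanishes at all $30$
nodes. By Lemma \ref{versal} there is a deformation
$$
x_0^2\,q+g+2t\,x_0\,c'+O(t^2)=0
$$
which preserves all the nodes. Since $x_0c'$ is singular at $p$, this node
moves only by $O(t^2)$. Moving it back to $p$, we obtain an equation of the
form \eqref{node} with $q_t=q+O(t^2)$ and $c_t=tc'+O(t^2)$. For small $t\neq0$
the form $q_t$ does not divide $c_t$. $\square$

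\begin{lemma}\label{sextic}
There is an extremal sextic double solid.
\end{lemma}
\textit{Proof.} Let $X$ be the quartic of Lemma \ref{quartic}. The lines on $X$
through $p$ correspond to the points of the nonempty set
$\Sigma=\{q=c=g=0\}\subset\PP^3$. We claim that $\Sigma$ is finite. Otherwise
it contains an irreducible curve, which has degree at most $6$ because $q$ does
not divide $c$. The cone over this curve is a prime divisor on the factorial
quartic $X$, so it is cut out by a hypersurface. Comparing degrees, we see that
this hypersurface is a hyperplane. Then the curve is a plane quartic lying on
the smooth quadric $q=0$, which is absurd.

Let $Y$ be the blowup of $X$ at $p$. The projection $Y\to\PP^3$ factors through
the sextic double solid
$$
X_0=\{w^2=c^2-qg\},\qquad w=x_0q+c .
$$
The morphism $Y\to X_0$ is an isomorphism over $\PP^3\setminus\Sigma$ and
contracts the strict transforms of the lines through $p$. In particular, $X_0$
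has isolated singularities.

Let $Z'$ be a small resolution of $X$ as in the definition of an extremal
threefold, and let $Z''$ be its blowup along the curve over $p$. Then $Z''$ is
a small resolution of $Y$, hence of $X_0$. It is simply connected and
$H^3(Z'',\Z)=0$, so $H_2(Z'',\Z)$ is free of rank two and $K_{Z''}^\perp$ is
free of rank one. The strict transform of a line through $p$ is contracted in
$X_0$. Its class is primitive, since it has degree one with respect to the
pullback of $\cO_X(1)$. So it is a basis of $K_{Z''}^\perp$, and Theorem
\ref{smoothing} applies. $\square$

\bigskip
\noindent
\textit{Proof of Theorem \ref{main}.} We have found an extremal threefold in
each of the three families. The upper bound follows from the inequality
$b_3(Z)=2(h-k)\geq0$ in Lemma \ref{betti}. $\square$

\section{Unirationality}

Smooth double quadrics are classically known to be unirational, cf. \cite{IP}.
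We check that the classical idea, which is to use the genus one curves over the
lines of $Q$, also works in the presence of nodes.

\begin{theorem}\label{unirat}
A factorial nodal double quadric $f:X\to Q$ is unirational.
\end{theorem}
\textit{Proof.} The lines on $Q$ are parametrized by $\PP^3$. Let
$\cE=\{(x,\ell)\;|\;f(x)\in\ell\}$, with projections $p:\cE\to X$ and
$g:\cE\to\PP^3$. The map $p$ is the projectivization of a rank two vector
bundle. Hence $\cE$ is factorial, and its Picard group is generated by
$H=p^*f^*\cO(1)$ and $\eta=g^*\cO(1)$. The fibres $f^{-1}(\ell)$ of $g$ have
arithmetic genus one, and the general fibre is smooth.

The fibres of $g$ are integral outside a subset of $\PP^3$ of dimension at most
one. Indeed, a two-dimensional family of lines covers $Q$, because $Q$ contains
no plane. Its general member avoids the images of the nodes and does not lie in
the branch surface. If the preimage of this member were reducible, its
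components would give a covering family of rational curves of anticanonical
degree one in the smooth locus of $X$. This is impossible, as a free rational
curve has anticanonical degree at least two.

For a smooth point $x$ of an integral fibre, define the point $\mu(x)$ of the
same fibre by $\mu(x)\sim2H-3x$. This is a morphism on an open subset of $\cE$
whose complement has codimension at least two. It has degree $9$ on a general
fibre, so $\mu^*H\sim9H+k\eta$ for some $k$. This class is effective, and
restriction to a general fibre of $p$ gives $k\geq0$.

Let $R\subset X$ be the ramification divisor. We claim that for every integral
surface $W\subset X$ not contained in $R$, the rational map
$p\mu:p^{-1}(W)\dashrightarrow X$ is dominant. If not, $\mu$ maps $p^{-1}(W)$
dominantly to $p^{-1}(W')$ for an integral surface $W'$. Let $T$ and $T'$ be
the preimages of a general line of $\PP^3$ in $p^{-1}(W)$ and $p^{-1}(W')$.
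They are integral by Bertini's theorem. Both classes are multiples of
$H\eta^2$, so
$$
\frac{H\cdot T}{\eta\cdot T}=\frac{H\cdot T'}{\eta\cdot T'}=:\rho>0 .
$$

If $(x,\ell)$ is a singular point of its fibre and $x$ is not a node, then
$x\in R$ and $\ell$ is one of at most two lines tangent to the branch surface
at $f(x)$. Hence the singular points of fibres which lie in $p^{-1}(W)$ form a
set of dimension at most one, and $T$ avoids them. Thus $\mu$ is regular along
$T$ and maps it onto $T'$. Since $g\mu=g$, we obtain $\rho=9\rho+k$. This
contradiction proves the claim.

It remains to find a unirational surface $W\not\subset R$. A terminal Fano
threefold is rationally connected \cite{Zh}, so there is a rational curve
$\Gamma\subset X$ through five general points. Then $f(\Gamma)$ spans $\PP^4$.
Let $W$ be the closure of $p\mu(p^{-1}\Gamma)$. It is irreducible and
unirational, has dimension at most two, and is not contained in $R$.

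Take a general $x\in\Gamma$ and a general line $\ell$ through $f(x)$. The point
$fp\mu(x,\ell)$ lies on $\ell$ and differs from $f(x)$. As $\ell$ varies, this
point describes a curve in the tangent hyperplane of $Q$ at $f(x)$. If $W$ were
a curve, $f(W)$ would lie in all these hyperplanes, so it would be orthogonal
to the span of $f(\Gamma)$. This is impossible, since $Q$ is smooth. Hence $W$
is a surface, and the unirational threefold $p^{-1}(W)$ dominates $X$.
$\square$

\begin{corr}
There are smooth projective threefolds $Y_1$, $Y_2$ with $H^3(Y_i,\Z)=0$,
neither of them birational to a conic bundle, a del Pezzo fibration or a smooth
Fano threefold, such that $Y_1$ is unirational and $Y_2$ is birational to a
birationally superrigid Fano threefold.
\end{corr}
\textit{Proof.} Blow up the nodes of the double quadric and of the sextic
double solid from Theorem \ref{main}, and apply Theorem \ref{unirat}, \cite{Sh}
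and \cite{CP}. Only the assertion about smooth Fano threefolds needs a comment.
Such a threefold of Picard number one is itself a Mori fibre space, so it
cannot be birational to a singular rigid one. If the Picard number is larger,
it is birational to a conic bundle or a del Pezzo fibration by the Mori--Mukai
classification, cf. \cite{IP}. $\square$

\section{Open problems}

\begin{enumerate}
\item[(i)] Do any of the threefolds in Theorem \ref{main} have universally
trivial $CH_0$, and are any of them stably rational? The relation between the
cohomological and Chow-theoretic conditions is studied in \cite{Ot} for quartic
double solids.

\item[(ii)] Our threefolds are obtained from the implicit function theorem.
Explicit equations would be useful. We also do not know whether the extremal
members of a given family form an irreducible variety. Different bases of
$K_Z^\perp$ in Theorem \ref{six} could lead to different components.

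\item[(iii)] Are the extremal quartics and sextic double solids unirational?
The argument of Section 5 depends on the lines of $Q$ and does not apply to
them.
\end{enumerate}

\end{document}
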